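\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\sS}{\mathsf S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\sL}{\mathscr L}
\allowdisplaybreaks

\begin{document}

\title{Unimodality and tails of Jacobi's triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divide the $k$th tail of Jacobi's triple product series by $(1-z)(qz,q/z;q)_d$. Zhou conjectured that for $k\ge2$ and $d\ge4$ the $n$th coefficient in $q$ is always a unimodal Laurent polynomial in $z$. We prove this for all but finitely many triples $(k,d,n)$, and without exception when $d$ is large or infinite. As a consequence, we prove the unimodality conjecture of Schlosser and Zhou in full.
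\end{abstract}
\maketitle

\section{Introduction}

We use the standard notation of \cite{GR},
$$(a)_n=(a;q)_n=\prod_{0\le i<n}(1-aq^i),\qquad (a_1,\ldots,a_m)_n=(a_1)_n\cdots(a_m)_n,$$
where $n$ may be infinite. The relation $A\succeq B$ means that $A-B$ has non-negative coefficients. With
$$t_j=q^{j(j+1)/2},\qquad \chi_j=\chi_j(z)=z^{-j}+z^{1-j}+\cdots+z^j,$$
Jacobi's triple product identity, divided by $1-z$, reads
\begin{equation}\label{JTP}
\sum_{j\ge0}(-1)^jt_j\chi_j=(q,qz,q/z)_\infty .
\end{equation}
For $k\ge1$ and $1\le d\le\infty$ put
$$T_k=\sum_{j\ge k}(-1)^{j-k}t_j\chi_j,\qquad G_d=\frac1{(qz,q/z)_d},$$
and, following Zhou \cite{Z1}, write
$$T_kG_d=t_k\sum_{n\ge0}\sL^d_{k,n}(z)q^n,\qquad \sL^d_{k,n}(z)=\sum_{|m|\le n+k}J^d_{k,n}(m)z^m .$$

The study of such tails goes back to the truncated pentagonal number theorem of Andrews and Merca \cite{AM}. They, and Guo and Zeng \cite{GZ}, conjectured that $T_kG_\infty/(q)_\infty$ has non-negative coefficients after the substitution $(z,q)\mapsto(q^S,q^R)$, where $1\le S<R/2$. This was proved by Mao \cite{Mao} and Yee \cite{Yee}. Merca \cite{Me} conjectured that the factor $1/(q)_\infty$ can be omitted, and Zhou \cite{Z1} conjectured that all the numbers $J^d_{k,n}(m)$ are positive as soon as $d\ge2$. These positivity questions were settled in 2026. For $d=\infty$ see Ding and Sun \cite{DS} and Zhou \cite{Z2}. For $d\ge2$ see Ding, Sun and Zhou \cite{DSZ}, who also report an argument of H.~Wu.

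Two conjectures on the shape of the coefficients appear to have remained open. The first is the second half of \cite[Conjecture 4]{Z1}. A Laurent polynomial is called \emph{unimodal} if its sequence of coefficients is.

\begin{conjecture}[Zhou]\label{cZ}
The polynomial $\sL^d_{k,n}$ is unimodal for all $k\ge2$, $d\ge4$ and $n\ge0$.
\end{conjecture}

\begin{conjecture}[Schlosser and Zhou \cite{SZ}]\label{cSZ}
For all $k\ge0$ and $n\ge1$, the coefficient of $q^n$ in
\begin{equation}\label{SZs}
\frac{(-1)^k}{(z,q/z,q)_\infty}\sum_{0\le j\le k}(-1)^jt_jz^{-j}(1-z^{2j+1})
\end{equation}
is unimodal.
\end{conjecture}

Call a series $A(z,q)$ \emph{symmetric} if it is invariant under $z\mapsto1/z$. For such a series put $\Delta_mA=[z^m]A-[z^{m+1}]A$, so that $A=\sum_{m\ge0}(\Delta_mA)\chi_m$. Conjecture \ref{cZ} says that $\Delta_m(T_kG_d)\succeq0$ for every $m\ge0$. Since $J^d_{k,n}(n+k)=1$, this is stronger than positivity.

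Our first theorem treats $d=\infty$ by means of two identities. They involve the series
$$p_r(x)=\sum_{n\ge0}\frac{x^n}{(q)_n(q)_{n+r}}\qquad(r\ge0).$$

\begin{theorem}\label{th1}
Let $k\ge2$. We have
\begin{equation}\label{id0}
\Delta_0(T_kG_\infty)=t_k(1-q^k)\sum_{l\ge1}\frac{(q)_l^2\,q^{kl}}{(q)_{2l+1}}\,p_k(q^{2l+2})
\end{equation}
and, for $m\ge1$,
\begin{equation}\label{idm}
\Delta_m(T_kG_\infty)=\frac{t_kq^m}{(q^m)_2}\sum_{l=1}^m\ \sum_{\substack{|k-l|<r<k+l\\ k+l+r\ \mathrm{odd}}}q^{(3r-k-l-3)/2}(1-q^l)(1-q^r)\,p_r(q^4).
\end{equation}
All these series have non-negative coefficients. Hence $\sL^\infty_{k,n}$ is unimodal for every $n\ge0$.
\end{theorem}

Our second theorem treats finite denominators, uniformly in all the parameters.

\begin{theorem}\label{th2}
There is an absolute constant $N_0$ such that the following hold for all $k\ge2$, $d\ge4$ and $n\ge0$.
\begin{enumerate}
\item If $\max(k,d,n)\ge N_0$, then $\sL^d_{k,n}$ is unimodal.
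\item If $m\ge0$ and $n\ge|m-k|+N_0$, then $J^d_{k,n}(m)>J^d_{k,n}(m+1)$.
\end{enumerate}
In particular, Conjecture \ref{cZ} holds for all but finitely many triples $(k,d,n)$.
\end{theorem}

\begin{remark}
The proof is effective, so it reduces Conjecture \ref{cZ} to a finite computation. We have not evaluated $N_0$ or carried out that computation, and the conjecture is not proved here for the remaining triples. Neither $k\ge2$ nor $d\ge4$ can be relaxed in Theorem \ref{th2}(1); see Section \ref{s5}.
\end{remark}

Positivity for one value of $d$ implies positivity for all larger values. Unimodality is not inherited in this way, because the coefficients of $1/((1-q^iz)(1-q^i/z))$ are not unimodal. What is inherited is monotonicity in steps of two. The main idea in the proof of Theorem \ref{th2} is to pass from steps of two to steps of one, with an error that is controlled uniformly in $d$. This is possible because $(1+q)(1+q^3)$ and $(1+q^2)(1+q^4)$ are coprime, and that is where $d\ge4$ enters.

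Both proofs start from the elementary formula
\begin{equation}\label{CG}
\Delta_m(\chi_jA)=[z^{j-m}]A-[z^{j+m+1}]A=\sum_{r=|m-j|}^{m+j}\Delta_rA,
\end{equation}
valid for symmetric $A$, and from the following classical partial fraction expansion.

\begin{proposition}\label{pf}
For $1\le d\le\infty$ and every integer $r>-d$,
$$[z^r]G_d=\sum_{i=1}^d(-1)^{i-1}\frac{q^{\binom i2+ir}(1-q^i)}{(q)_{d-i}(q)_{d+i}}.$$
\end{proposition}

For finite $d$ the right side is the sum of the residues of $z^{r-1}G_d$ at $z=q,\ldots,q^d$, and there is no pole at $z=0$. The case $d=\infty$ follows by taking the limit; it is Garvan's formula for the crank generating function \cite{Ga}.

\section{Proof of the conjecture of Schlosser and Zhou}

We begin with two applications of the main theorems.

\begin{corollary}\label{corSZ}
Conjecture \ref{cSZ} is true.
\end{corollary}

\begin{proof}
By \eqref{JTP}, the series \eqref{SZs} equals $(-1)^k+T_{k+1}G_\infty/(q)_\infty$. For $k\ge1$ the claim follows from Theorem \ref{th1}, since $1/(q)_\infty\succeq0$. For $k=0$ the series is
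$$\frac1{(q,qz,q/z)_\infty}=\prod_{i\ge1}\Big(\frac1{1-q^{2i}}\sum_{n\ge0}q^{in}\chi_n\Big).$$
By \eqref{CG}, a product of polynomials $\chi_n$ is a sum of such polynomials.
\end{proof}

Let $b_d(r,N)$ count the pairs of partitions $(\lambda,\mu)$ of total size $N$, with parts at most $d$, in which $\lambda$ has $r$ more parts than $\mu$. The statistic $r$ is the birank of Hammond and Lewis \cite{HL}, and its generating function is $G_d$. So \eqref{CG} translates the two theorems into the following inequalities.

\begin{corollary}
Let $k\ge2$, $m\ge0$, $N\ge0$ and $N_0\le d\le\infty$. Then
$$\sum_{j\ge k}(-1)^{j-k}\Big(b_d\big(j-m,N-\tbinom{j+1}2\big)-b_d\big(j+m+1,N-\tbinom{j+1}2\big)\Big)\ge0 .$$
\end{corollary}

\section{Proof of Theorem \ref{th1}}

\subsection{The two identities}

For an integer $r$ and a function $f$ of $s$, write
$$\langle f\rangle_r=\frac1{(q)_\infty^2}\sum_{s\ge0}(-1)^st_sq^{rs}f(s).$$
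All such sums below converge as formal Laurent series.

\begin{lemma}\label{l31}
For $k\ge1$, $m\ge0$, $l\ge0$ and $r\in\mathbb Z$ we have
\begin{gather}
\Delta_m(T_kG_\infty)=t_k\big\langle\chi_s(q^m)-\chi_s(q^{m+1})\big\rangle_k,\label{e31}\\
\big\langle q^l(q^{-s},q^{s+1})_l\,\chi_s(q)\big\rangle_r=\frac{q^{-r}-1}{1-q}\,[z^r]\frac1{(q^{l+1}z,q^{l+1}/z)_\infty}.\label{e32}
\end{gather}
For $r\ge0$, the coefficient of $z^r$ in \eqref{e32} equals $q^{(l+1)r}p_r(q^{2l+2})$.
\end{lemma}

\begin{proof}
Use \eqref{CG}, Proposition \ref{pf} and $t_jq^{\binom i2+ij}=q^{-i}t_{i+j}$. They give
$$(q)_\infty^2\,\Delta_m(T_kG_\infty)=\sum_{j\ge k}\sum_{i\ge1}(-1)^{i+j-k}t_{i+j}\big(q^{im}+q^{-im}-q^{i(m+1)}-q^{-i(m+1)}\big).$$
Put $i+j=k+s$ and sum over $1\le i\le s$. Since $t_{k+s}=t_kt_sq^{ks}$, we obtain \eqref{e31}.

For $d=\infty$, Proposition \ref{pf} holds for every integer $r$. Multiplying $G_\infty$ by $(qz,q/z)_l$ therefore multiplies the $i$th term of that formula by $(q^{1+i},q^{1-i})_l$. Put $\beta_i=q^{\binom i2}(1-q^i)(q^{1+i},q^{1-i})_l$, and note that $\beta_0=0$. The right side of \eqref{e32} is then
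$$\frac1{(1-q)(q)_\infty^2}\sum_{s\ge0}(-1)^sq^{rs}(\beta_s+\beta_{s+1}).$$
Now \eqref{e32} follows from
$$\beta_s+\beta_{s+1}=t_s(q^{-s},q^{s+1})_l\,(q^{l-s}-q^{l+s+1})=(1-q)\,t_s\,q^l(q^{-s},q^{s+1})_l\,\chi_s(q).$$
The last assertion comes from Euler's expansion $1/(x)_\infty=\sum_n x^n/(q)_n$.
\end{proof}

\begin{proof}[Proof of \eqref{id0}]
We use a Chebyshev case of the Askey--Wilson polynomials:
\begin{equation}\label{AW}
\chi_s(w)=\chi_s(q)\sum_{l=0}^s\frac{(q^{-s},q^{s+1},qw,q/w)_l}{(q^2)_{2l}}\,q^l .
\end{equation}
Indeed, the sum is the Askey--Wilson ${}_4\phi_3$ of degree $s$ with parameters $q,-1,q^{1/2},-q^{1/2}$; see \cite{AW} or \cite[Section 7.5]{GR}. Its weight on $|w|=1$ is
$$\left|\frac{(w^2)_\infty}{(qw,-w,q^{1/2}w,-q^{1/2}w)_\infty}\right|^2=|1-w|^2 .$$
The $\chi_s(w)$ are orthogonal for this weight, and $w=q$ fixes the normalization.

Take $w=1$ in \eqref{AW} and insert the result into \eqref{e31} with $m=0$. The term indexed by $(s,l)$ is divisible by $q^{(k-1)s}$, so the sums may be interchanged. Then \eqref{e32} gives \eqref{id0}.
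\end{proof}

\begin{proof}[Proof of \eqref{idm}]
Put $\{x\}=q^{-x/2}-q^{x/2}$ and $h=2s+1$, so that $\chi_s(q^m)=\{mh\}/\{m\}$. The rule $\{x+y\}+\{x-y\}=(q^{y/2}+q^{-y/2})\{x\}$ and induction on $m$ give
$$\{m+1\}\{mh\}-\{m\}\{(m+1)h\}=q^{-1/2}(1-q^{-s})(1-q^{s+1})\sum_{l=1}^m\{l\}\{lh\}.$$
Also $\{lh\}=\{1\}\chi_s(q)\sum_bq^{bs+b/2}$, where $b$ runs through $1-l,3-l,\ldots,l-1$. Substitute these into \eqref{e31}, and apply the case $l=1$ of \eqref{e32} with $r=k+b$. We get
$$\Delta_m(T_kG_\infty)=\frac{t_k\,q^{-2-k/2}}{\{m\}\{m+1\}}\sum_{l=1}^m\{l\}\sum_r\{r\}\,[z^r]\frac1{(q^2z,q^2/z)_\infty},$$
where $r=k-l+1,k-l+3,\ldots,k+l-1$. The inner summand is odd in $r$, so only the terms with $r>|k-l|$ remain. This is \eqref{idm}.
\end{proof}

\subsection{Non-negativity of the coefficients}

A limiting case of Heine's transformation \cite[(III.3)]{GR} is
\begin{equation}\label{He}
p_r(x)=\frac1{(x)_\infty}\sum_{n\ge0}\frac{q^{n(n+r)}x^n}{(q)_n(q)_{n+r}}.
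\end{equation}
To handle the factors $(q)_l$ in \eqref{id0} we need one more lemma.

\begin{lemma}\label{l32}
For every integer $a\ge2$,
$$\Omega_a:=\sum_{l\ge0}\frac{(q^2)_l\,q^{al}}{(q^{l+2})_\infty}\succeq0 .$$
\end{lemma}

\begin{proof}
Let $H=1/(q^3)_\infty$, which counts partitions into parts at least $3$. For $l\ge3$, the series $(q^3)_{l-1}/(q^{l+2})_\infty$ is a signed count of those partitions in which no part up to $l+1$ is repeated. Adjoin $a$ parts equal to $l$. In the new partition $l$ is the smallest repeated part, so both $l$ and the old partition can be recovered. The partition with the single part $a+2$ never arises. Hence the terms with $l\ge3$ have sum
$$\succeq-(1+q^2)(H-q^{a+2})\succeq q^{a+2}-(1+q^2)H .$$
The terms with $l=0$ and $l=1$ are $H/(1-q^2)$ and $q^a(1-q^2)H$. The term with $l=2$ is $\succeq-(q^{2a+2}+q^{2a+3})H$. Adding up,
$$\Omega_a\succeq q^4\big(H-q^{a-2}(H-1)\big)+q^a(1-q^{a+3})H+\Big(\frac{q^6}{1-q^2}-q^{2a+2}\Big)H .$$
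The first summand is $\succeq0$, because adding $a-2$ to the largest part of a non-empty partition is injective. The other two summands are visibly $\succeq0$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{th1}]
By \eqref{id0} and \eqref{He},
$$\Delta_0(T_kG_\infty)=t_k\sum_{n\ge0}\frac{(1-q)(1-q^k)}{(q)_n(q)_{n+k}}\,q^{n(n+k+4)+k}\,\Omega_{k+2n}.$$
Since $k\ge2$, both factors in the numerator cancel against $(q)_{n+k}$. Lemma \ref{l32} now settles the case $m=0$.

Let $m\ge1$. By \eqref{He}, the double sum in \eqref{idm} is the sum over $(l,r,n)$ of the terms
$$q^{(3r-k-l-3)/2+n(n+r+4)}\,\frac{(1-q^l)(1-q^r)}{(q^4)_\infty(q)_n(q)_{n+r}}.$$
Unless $(r,n)=(1,0)$, the product $(q)_n(q)_{n+r}$ contains $1-q^r$ and a further factor $1-q$, so the term is $\succeq0$. If $r=1$ then $l=k$. Thus the only doubtful term is $(q^{-k}-1)/(q^4)_\infty$, and it occurs only when $m\ge k$. It is $\succeq0$ if $k\ge4$. For $k=2$ and $k=3$, add to it the term with $(l,r,n)=(1,2,0)$ and $(3,3,0)$ respectively. Each of these is $\succeq1/(q^4)_\infty$, and the theorem follows.
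\end{proof}

\section{Proof of Theorem \ref{th2}}

In this section $d\ge4$ is finite. This loses nothing, since
\begin{equation}\label{stab}
\sL^d_{k,n}=\sL^\infty_{k,n}\qquad\text{for }d\ge n .
\end{equation}
The letters $c$ and $C$ denote positive constants, and $\pi$ denotes a polynomial in $q$ with non-negative coefficients. They may change from line to line, but they never depend on $d$ or on the indices $r$, $m$, $j$, $\theta$ below. For series in $q$ we write $f\ll g$, or $f=O(g)$, if $-Cg\preceq f\preceq Cg$.

\subsection{A comparison series}

Put $u=z+z^{-1}$ and $U_r=z^r+z^{r-2}+\cdots+z^{-r}$. For symmetric $A$ let
$$\sS_rA=[z^r]A-[z^{r+2}]A .$$
Then $\sS_{-1}A=0$ and $A=\sum_{r\ge0}(\sS_rA)U_r$. Write $A\succeq_UB$ if $\sS_rA\succeq\sS_rB$ for all $r\ge0$. The Clebsch--Gordan rule $U_aU_b=U_{a+b}+U_{a+b-2}+\cdots+U_{|a-b|}$ shows that such an inequality may be multiplied by any series that is $\succeq_U0$. This applies to
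$$K_i=\frac1{(1-q^iz)(1-q^i/z)}=\sum_{n\ge0}q^{in}U_n\qquad\text{and}\qquad Y=\prod_{5\le i\le d}K_i .$$
The same rule gives $\sS_r(K_1K_2)=q^r(1+q+\cdots+q^r)/(1-q^3)$. Define
\begin{equation}\label{Gam}
\Gamma=\frac{1-q^3}{(1-q)^3}K_1K_2,\qquad\text{so that}\qquad \sS_r\Gamma=\frac{q^r(1-q^{r+1})}{(1-q)^4}.
\end{equation}
All errors will be measured against the series
$$\gamma_r=\sS_r(\Gamma Y)\in q^r\mathbb Z[[q]] .$$

\begin{lemma}\label{l41}
The following hold for all $r\ge0$.
\begin{enumerate}
\item We have $\gamma_r\succeq q^r/(1-q)^3$, $\ \gamma_r\succeq q\gamma_r$, $\ \gamma_r\succeq q\gamma_{r-1}$ and $3\gamma_r\succeq q\gamma_{r+1}$.
\item For every $\eta>0$ there is a polynomial $\pi$ such that $(1-q)\gamma_r\preceq\eta\gamma_r+q^r\pi$.
\item If $f_r\in q^r\mathbb R[[q]]$ and $q^hf_r\ll\gamma_r$ for a fixed $h\ge0$, then $f_r\ll\gamma_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
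(1) From \eqref{Gam} and $\sS_r(uA)=\sS_{r-1}A+\sS_{r+1}A$ we get
\begin{equation}\label{mult}
q\Gamma\preceq_U\Gamma,\qquad qu\Gamma\preceq_U3\Gamma .
\end{equation}
Together with $Y\succeq_U1$, this gives the first, second and fourth inequalities. For the third, write $\Gamma Y=K_1A$ with $A\succeq_U0$. The coefficient of $z^r$ in $(1-qz)(1-z^{-2})K_1A$ is
$$\gamma_r-q\gamma_{r-1}=\sum_{l\ge r}q^{l-r}\sS_lA\succeq0 .$$

(2) The coefficients of $q^{r+s}$ in $(1-q)\sS_r\Gamma$ and in $\sS_r\Gamma$ are
$$\sum_{0\le i\le\min(r,s)}(s-i+1)\qquad\text{and}\qquad\sum_{0\le i\le\min(r,s)}(s-i+1)\,\frac{s-i+2}2 .$$
The first is at most $(s+1)^2$. By Chebyshev's sum inequality, the second is at least $s/4$ times the first. Since $\sS_rK_1=q^r$, it follows that
\begin{equation}\label{st1}
(1-q)\Gamma\preceq_U\tfrac\eta2\Gamma+\pi_0K_1,\qquad\text{where }\pi_0=\sum_{0\le s<8/\eta}(s+1)^2q^s .
\end{equation}

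We next bound $K_1Y$. Fix an integer $L\ge6$, and put $e_i=L$ for $5\le i<L$ and $e_i=1$ for $i\ge L$. Let $K_i'=\sum_{n<e_i}q^{in}U_n$. Since $U_{n+e}\preceq_UU_eU_n$, we have $0\preceq_UK_i-K_i'\preceq_Uq^{ie_i}U_{e_i}K_i$. Replacing the factors of $Y$ one at a time gives
$$Y\preceq_UY'+MY,\qquad\text{where }Y'=\prod_{5\le i<L}K_i',\quad M=\sum_{i\ge5}q^{ie_i}U_{e_i}.$$
Note that $\sS_r(K_1U_e)\preceq q^{r-e}+q^{r-e+2}+\cdots+q^{r+e}$. Now $Y'$ is a finite sum of terms $q^NU_e$ with $N\ge e$, and it does not depend on $d$. Hence $\sS_r(K_1Y')\preceq q^r\pi_1$ for a polynomial $\pi_1$ depending only on $L$. Moreover,
$$\sS_r(K_1M)\preceq\frac{q^r}{1-q}\Big(2q^{L-1}+\sum_{i\ge5}q^{(i-1)L}\Big)\preceq\frac3L\cdot\frac{q^r}{(1-q)^2}\preceq\frac3L\,\sS_r\Gamma .$$
Thus $\sS_r(K_1Y)\preceq q^r\pi_1+(3/L)\gamma_r$. Multiply \eqref{st1} by $Y$ and use $\pi_0\gamma_r\preceq\pi_0(1)\gamma_r$. The claim follows once $L\ge6\pi_0(1)/\eta$.

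(3) Let $g(N)=[q^N]\gamma_r$. Part (2) with $\eta=1/2$ gives $g(N+1)\le2g(N)+C$. For $N\ge r$ we have $g(N)\ge1$, and hence $g(N+h)\le(C+2)^hg(N)$.
\end{proof}

\subsection{The fundamental estimate}

Let $\cR=\mathbb R[q,qu]$, and let $\cI$ be the ideal of $\cR$ generated by $(1-q)^2$ and $q(2-u)$. Implied constants may depend on a fixed element $X$ of $\cR$. Put $\sigma_r=\sS_rG_d$. We first treat differences in steps of two.

\begin{lemma}\label{l42}
For every $X\in\cI$ we have $\sS_r(XG_d)\ll\gamma_r$. Moreover, $(1-q)^2\sigma_r\succeq c\gamma_r-q^r\pi$.
\end{lemma}

\begin{proof}
Let $X=X(z,q)$ be one of the two generators of $\cI$, and put $w=q^{r+1}$. For $r\ge-1$, Proposition \ref{pf} gives
$$q^{-r}\sS_r(XG_4)=\sum_{i=1}^4(-1)^{i-1}\frac{q^{\binom{i-1}2}(1-q^i)(1-q^{2i})\,X(q^i,q)}{(q)_{4-i}(q)_{4+i}}\,w^{i-1}.$$
This cubic in $w$ vanishes at $w=1$, because $\sS_{-1}=0$. Write it as $\sum_{i=1}^3f_i(q)(1-w)^i$. The rational functions $f_i$ have a pole of order at most $4$ at $q=1$. Their other non-zero poles are roots of unity and have order at most $2$. Hence
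$$f_i=\frac{a_i}{(1-q)^4}+\frac{a_i'}{(1-q)^3}+f_i^*,$$
where $f_i^*$ is a Laurent series whose coefficient of $q^s$ is $O(|s|+1)$.

The series $\sS_r(XG_4)$ is divisible by $q^r$. We also have $(1-w)/(1-q)^3\succeq1/(1-q)^2$ for $r\ge0$, and
$$0\preceq\frac{(1-w)^i}{(1-q)^e}\preceq\frac{1-w}{(1-q)^e}\qquad(1\le i\le3\le e).$$
It follows that
$$\sS_r(XG_4)=q^r\sum_{i=1}^3a_i\frac{(1-w)^i}{(1-q)^4}+O\big((1-q)\sS_r\Gamma\big).$$
In particular $-C\Gamma\preceq_UXG_4\preceq_UC\Gamma$. By \eqref{mult} this extends to every $X\in\cI$, and multiplication by $Y$ proves the first claim.

For $X=(1-q)^2$ the leading terms at $q=1$ are
$$\sum_{i=1}^3a_i(1-w)^i=\frac{7-14w+9w^2-2w^3}{2520}=\frac{2(1-w)+3(1-w)^2+2(1-w)^3}{2520}.$$
Therefore $(1-q)^2G_4\succeq_U\Gamma/1260-C(1-q)\Gamma$. Multiply by $Y$ and apply Lemma \ref{l41}(2).
\end{proof}

The next lemma bounds ordinary coefficients by the differences $\gamma_r$.

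\begin{lemma}\label{l43}
Let $\lambda_r=[z^r](K_1Y)$. Then $\lambda_r/(1-q)^2\ll\gamma_r$ for $r\ge0$.
\end{lemma}

\begin{proof}
Let $Q(z)=(1-q^dz)(1-q/z)G_d=1/(qz,q^2/z)_{d-1}$. Then $Q(qz)=Q(1/z)$, and so
$$Q(z)-Q(qz)=q(1-q^{d-1})(z-z^{-1})G_d .$$
Divide by $1-q^{d-1}$ and compare the coefficients of $z^r$. This gives
\begin{equation}\label{low}
q\sigma_{r-1}=(1-q^r)\,[z^r]\Big(\frac1{1-qz}+\frac{q^{d-1}}{1-q^{d-1}}\Big)K_2K_3K_4Y .
\end{equation}

Suppose first that $r$ is a positive multiple of $5$. Apply the inequality
$$\frac{1-xy}{(1-x)(1-y)}=\frac1{1-y}+\frac x{1-x}\succeq\frac1{1-y}$$
to the pairs $(x,y)=(q^3z,q^2/z)$, $(q^2z,q^4/z)$ and $(q^4z,q^3/z)$. We find that
$$(1-q^r)(1-q^6)(1-q^7)K_2K_3K_4\succeq\frac1{(q^2/z)_3}.$$
In $1/((1-qz)(q^2/z)_3)$, keep only the monomials in which the exponent of $qz$ is at least the sum of the other three exponents. Their sum is $1/((1-qz)(q^3)_3)$. Hence \eqref{low} and Lemmas \ref{l42} and \ref{l41}(1) yield
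$$\frac1{(q^3)_3}\,[z^r]\frac Y{1-qz}\preceq q(1-q^6)(1-q^7)\sigma_{r-1}\ll q\gamma_{r-1}\preceq\gamma_r .$$
We have $K_1=(1-q^2)^{-1}\sum_{l\in\mathbb Z}q^{|l|}z^l$. Also $[z^{r+l}]Y\preceq[z^{r-l}]Y$ for $l\ge0$, since $Y\succeq_U0$. Thus
$$\lambda_r\preceq\frac2{1-q}\,[z^r]\frac Y{1-qz}.$$
The number of partitions of $N\ge3$ into parts $3,4,5$ is positive and asymptotic to $N^2/120$, so $q^3/(1-q)^3\ll1/(q^3)_3$. Therefore $q^3\lambda_r/(1-q)^2\ll\gamma_r$.

For general $r\ge0$, choose $1\le h\le5$ with $5\mid r+h$. Since $q^h\lambda_r\preceq\lambda_{r+h}$ and $q^h\gamma_{r+h}\preceq3^h\gamma_r$, we obtain $q^{13}\lambda_r/(1-q)^2\ll\gamma_r$. Lemma \ref{l41}(3) finishes the proof.
\end{proof}

We can now pass to steps of one. The following result says that, up to small errors, the coefficients of $\Delta_rG_d$ form a convex sequence.

\begin{theorem}\label{fund}
The following hold uniformly for $r\ge0$ and $d\ge4$.
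\begin{enumerate}
\item For every $X\in\cI$ we have $\Delta_r(XG_d)\ll\gamma_r$.
\item There are series $\Phi_r\ll\gamma_r$ such that
$$q\Delta_rG_d=\frac{\Phi_r}{(1-q)^2}+O(\gamma_r)\qquad\text{and}\qquad\Phi_r\succeq c\gamma_r-q^r\pi .$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The quotient of $\cR$ by the ideal generated by $q(2+u)$ is $\mathbb R[q]$, and the image of $1/K_i$ there is $(1+q^i)^2$. Since $(1+q)(1+q^3)$ and $(1+q^2)(1+q^4)$ are coprime, there are $A_0,A_1,A_2\in\cR$ with
$$1=q(2+u)A_0+\frac{A_1}{K_1K_3}+\frac{A_2}{K_2K_4}.$$
Consequently
\begin{equation}\label{Bez}
XG_d=q(2+u)XA_0G_d+WY,\qquad\text{where }W=X(A_1K_2K_4+A_2K_1K_3).
\end{equation}
For any symmetric $A$ we have
\begin{equation}\label{two}
\Delta_r\big((2+u)A\big)=\sS_{r-1}A+\sS_rA .
\end{equation}
By Lemma \ref{l42}, the first summand of \eqref{Bez} thus contributes $O(q\gamma_{r-1}+q\gamma_r)=O(\gamma_r)$.

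Consider the monomials equal to $q^Nz^l$ in the expansion of $K_iK_{i+2}$, where $i=1,2$. The exponents of $q^{i+2}z$ and $q^{i+2}/z$ are at most $N-|l|$, and they determine the other two exponents. So the coefficient of $q^Nz^l$ is at most $(N-|l|+1)^2$, and it vanishes for $|l|>N$. Multiplication by an element of $\cR$ preserves this bound up to a constant. Hence
$$-\frac{CK_1}{(1-q)^2}\preceq W\preceq\frac{CK_1}{(1-q)^2}.$$
By Lemma \ref{l43}, $\Delta_r(WY)\ll\gamma_r+\gamma_{r+1}$. Finally, $\gamma_{r+1}\ll\gamma_r$ by Lemma \ref{l41}(1) and (3).

(2) Take $\Phi_r=\frac14q(1-q)^2(\sigma_{r-1}+\sigma_r)$. The formula for $q\Delta_rG_d$ follows from $4q=q(2+u)+q(2-u)$, from \eqref{two} and from part (1). Lemma \ref{l42} gives $\Phi_r\ll\gamma_r$ and $\Phi_r\succeq cq\gamma_r-q^r\pi$. By Lemma \ref{l41}(2), we may replace $q\gamma_r$ here by $\gamma_r$ after changing $c$ and $\pi$.
\end{proof}

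\subsection{Applications of the fundamental estimate}

Put $\bar\chi_j=\chi_j/(2j+1)$. For $0\le\theta\le j$ define
$$B_{j,\theta}=\big(j+\tfrac52+\theta\big)\bar\chi_j-(2j+3)q^{j+1}\bar\chi_{j+1}+\big(j+\tfrac12\big)q^{2j+3}\bar\chi_{j+2}.$$
Comparing the coefficients of each $t_j\bar\chi_j$, we see that for $k\ge2$
\begin{equation}\label{dec}
T_k=t_kB_{k,k-3/2}+\sum_{\substack{j>k\\ j\equiv k\ (\mathrm{mod}\ 2)}}t_jB_{j,0}.
\end{equation}
A regrouping into three-term blocks, with different weights, is used for positivity in \cite[Section 5.2]{DSZ}. As in \cite{Z1}, we treat all large indices by one estimate.

Near the edge of the support we use the following consequence of Proposition \ref{pf}:
\begin{equation}\label{edge}
\Delta_rG_d\equiv\frac{q^r}{(q^2)_{d-2}(q^2)_d}\pmod{q^{2r+1}}\qquad(r\ge0).
\end{equation}

\begin{proposition}\label{p45}
There are absolute constants $j_0$ and $s_1$ with the following property. If $j\ge j_0$, $0\le\theta\le j$ and $m\ge0$, then $\Delta_m(B_{j,\theta}G_d)\succeq0$, and its coefficient of $q^{|m-j|+s}$ is positive for $s\ge s_1$.
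\end{proposition}

\begin{proof}
Put $\rho=|m-j|$ and $\Lambda_l=\sum_{r=|m-l|}^{m+l}\gamma_r$. Lemma \ref{l41}(1) gives
\begin{equation}\label{Lam}
\Lambda_j\succeq\frac{q^\rho}{(1-q)^3},\qquad q\Lambda_j\preceq\Lambda_j,\qquad q\Lambda_{j+1}\preceq5\Lambda_j,\qquad q^{j-l}\Lambda_l\preceq\Lambda_j\quad(l\le j).
\end{equation}
For the last inequality, note that $r\mapsto r+j-l$ maps the range of summation of $\Lambda_l$ into that of $\Lambda_j$. Write $B_{j,\theta}=\varphi\bar\chi_j+V$, where
\begin{align*}
\varphi&=\big(j+\tfrac52+\theta\big)-(2j+3)q^{j+1}+\big(j+\tfrac12\big)q^{2j+3},\\
V&=(2j+3)q^{j+1}(\bar\chi_j-\bar\chi_{j+1})-\big(j+\tfrac12\big)q^{2j+3}(\bar\chi_j-\bar\chi_{j+2}).
\end{align*}

\emph{The main term.} Let $\kappa=\varphi/((2j+1)(1-q)^2)$. With $x_+=\max(x,0)$,
$$(2j+1)[q^s]\kappa=\big(j+\tfrac52+\theta\big)(s+1)-(2j+3)(s-j)_++\big(j+\tfrac12\big)(s-2j-2)_+ .$$
For $\theta=0$ this increases up to $s=j$, decreases up to $s=2j+2$, and then stays equal to $j+\frac32$. Hence, for all $0\le\theta\le j$,
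\begin{equation}\label{kap}
\frac1{2(1-q)}\preceq\kappa\preceq\frac2{(1-q)^2},\qquad\kappa\succeq\frac12\sum_{l=0}^j(l+1)q^l .
\end{equation}
By \eqref{CG} and Theorem \ref{fund}(2),
$$q\Delta_m(\varphi\bar\chi_jG_d)=\kappa\sum_{r=\rho}^{m+j}\Phi_r+O(\Lambda_j)\succeq c\kappa\Lambda_j-\frac{Cq^\rho}{(1-q)^3}-C\Lambda_j .$$
Lemma \ref{l41}(2) and \eqref{kap} give $\Lambda_j\preceq2\eta\kappa\Lambda_j+q^\rho\pi/(1-q)^2$. Choosing $\eta$ small and changing the constants, we obtain
\begin{equation}\label{mainterm}
q\Delta_m(\varphi\bar\chi_jG_d)\succeq c\kappa\Lambda_j-\frac{Cq^\rho}{(1-q)^3}.
\end{equation}

\emph{The term $V$.} Induction on $j$ gives the Christoffel--Darboux formula
$$\bar\chi_j-\bar\chi_{j+1}=\frac{2-u}{(2j+1)(2j+3)}\sum_{l=0}^j(2l+1)\chi_l .$$
It follows that
$$qV=q(2-u)\sum_{l=0}^{j+1}\big(v_lq^{j+1}+v_l'q^{2j+3}\big)\chi_l,\qquad|v_l|,|v_l'|\le\frac{l+1}j,\quad v_{j+1}=0 .$$
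By \eqref{CG} and Theorem \ref{fund}(1), $\Delta_m(q(2-u)\chi_lG_d)\ll\Lambda_l$, uniformly in $l$. So \eqref{Lam} and \eqref{kap} give
$$q\Delta_m(VG_d)\ll\frac1j\sum_{l=0}^j(l+1)q^l\Lambda_j\preceq\frac2j\,\kappa\Lambda_j .$$
For large $j$ this is absorbed by half of the first term in \eqref{mainterm}. Hence
$$q\Delta_m(B_{j,\theta}G_d)\succeq q^\rho\Big(\frac c{4(1-q)^4}-\frac C{(1-q)^3}\Big).$$
Thus there is an absolute $s_1\ge1$ such that the coefficient of $q^{\rho+s}$ in $\Delta_m(B_{j,\theta}G_d)$ is positive for $s\ge s_1$.

\emph{The remaining coefficients.} Let $s<s_1$, and assume also that $j\ge2s_1$. By \eqref{CG}, the last two terms of $B_{j,\theta}$ contribute only to degrees at least $\rho+j$. It therefore suffices to consider the coefficient of $q^{\rho+s}$ in
$$[z^\rho]G_d-[z^{m+j+1}]G_d=\sum_{r=\rho}^{m+j}\Delta_rG_d .$$
If $\rho+s\le m+j$, the second term on the left does not contribute, so the coefficient is non-negative. Otherwise $2\min(m,j)<s<s_1$, which forces $m<s_1$ and $\rho>s_1>s$. Then \eqref{edge} shows that each term on the right has a non-negative coefficient of $q^{\rho+s}$.
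\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{th2}]
For $k\ge j_0$, both assertions follow from \eqref{dec} and Proposition \ref{p45}.

Now fix $k$ with $2\le k<j_0$. Let $X$ be the sum of the blocks in \eqref{dec} whose index is less than $j_0$. By Proposition \ref{p45},
$$\Delta_m(T_kG_d)\succeq\Delta_m(XG_d).$$
We have $X\in\cR$, since $q^l\chi_l\in\cR$ for every $l$. The value of $B_{j,\theta}$ at $z=q=1$ is $\theta$. Therefore
$$X\equiv\big(k-\tfrac32\big)+\xi(1-q)\pmod{\cI}$$
for some real number $\xi$. Since $k-\frac32>0$, Theorem \ref{fund} gives
$$q\Delta_m(XG_d)\succeq\frac{c\gamma_m}{(1-q)^2}-\frac{C\gamma_m}{1-q}-\frac{Cq^m}{(1-q)^2}.$$
Applying Lemma \ref{l41}(2) and then Lemma \ref{l41}(1), with new constants, we get
$$q\Delta_m(XG_d)\succeq q^m\Big(\frac c{(1-q)^5}-\frac C{(1-q)^2}\Big).$$
There are only finitely many $k<j_0$. Hence there is an absolute integer $s_2\ge1$ such that $[q^{m+s}]\Delta_m(T_kG_d)>0$ for $s\ge s_2$. Since $\binom{k+1}2+|m-k|\ge m$, this proves assertion (2).

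It remains to consider $s<s_2$. Suppose that $m\ge2s_2$. The series $\Delta_m(t_j\chi_jG_d)$ and $q^mt_j\chi_j(q)$ are both divisible by $q^{m+\binom j2}$. So modulo $q^{m+s_2}$ only the indices $j\le s_2$ matter. Applying \eqref{CG} and \eqref{edge} to these, we find that
$$\Delta_m(T_kG_d)\equiv\frac{q^m}{(q^2)_{d-2}(q^2)_d}\sum_{j\ge k}(-1)^{j-k}t_j\chi_j(q)\pmod{q^{m+s_2}}.$$
As $(1-q)t_j\chi_j(q)=t_{j-1}-t_{j+1}$, the sum telescopes to $t_{k-1}(1-q^k)/(1-q)\succeq0$.

A negative coefficient of $\Delta_m(T_kG_d)$ can thus occur only in a degree $m+s<3s_2$. So if $\sL^d_{k,n}$ is not unimodal, then $k<j_0$ and $n<3s_2$. By \eqref{stab} and Theorem \ref{th1}, we must also have $d<n$. This proves assertion (1).
\end{proof}

\section{Final remarks}\label{s5}

The restriction $k\ge2$ is necessary in both theorems. For $4\le d\le\infty$ we have $[q^2]G_d=\chi_2$ and $[q^4]G_d=\chi_4+2\chi_2+\chi_0$. Hence
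$$\sL^d_{1,4}=\chi_1(\chi_4+2\chi_2+\chi_0)-\chi_2^2,$$
and $J^d_{1,4}(0)-J^d_{1,4}(1)=-1$. The bound $d\ge4$ is also sharp, even when finitely many exceptions are allowed.

\begin{proposition}
There are infinitely many $n$ for which $\sL^3_{3,n}$ is not unimodal.
\end{proposition}

\begin{proof}
Put $\tau_j=\sum_{l\ge j}(-1)^{l-j}t_l$, so that $\tau_j+\tau_{j+1}=t_j$. By \eqref{CG} and Proposition \ref{pf},
$$F(q):=\Delta_0(T_3G_3)=g_1\tau_4-g_2\tau_5+g_3\tau_6,\qquad g_i=\frac{q^{-i}(1-q^i)^2}{(q)_{3-i}(q)_{3+i}}.$$
Let $\varepsilon\to0^+$. The standard asymptotics of partial theta series \cite[Section 3]{LZ} give $\tau_0=\frac12+\frac\varepsilon8+O(\varepsilon^2)$ at $q=e^{-\varepsilon}$, and $\tau_0\to1$ at $q=-e^{-\varepsilon}$.

At $q=e^{-\varepsilon}$ we therefore have
$$\tau_j=\frac12+\Big(\frac18-\frac{j^2}4\Big)\varepsilon+O(\varepsilon^2),\qquad g_i=\frac{i^2\varepsilon^{-4}}{(3-i)!\,(3+i)!}\Big(1+\Big(6+\frac{i^2}2\Big)\varepsilon+O(\varepsilon^2)\Big),$$
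and so $F\sim\varepsilon^{-3}/80$. At $q=-e^{-\varepsilon}$ we have $(\tau_4,\tau_5,\tau_6)\to(1,0,-1)$ and $\varepsilon^3(g_1,g_2,g_3)\to(-\frac1{32},0,-\frac1{96})$, and so $F\sim-\varepsilon^{-3}/48$. A series with finitely many negative coefficients satisfies $|F(-x)|\le F(x)+O(1)$ for $0<x<1$. Hence $F$ has infinitely many negative coefficients.
\end{proof}

The polynomials $\chi_j$ are the irreducible characters of $SO(3)$, so Theorem \ref{th1} says that $T_kG_\infty$ is a graded character. For the weaker Corollary \ref{corSZ}, suitable modules are supplied by the Garland--Lepowsky resolution \cite{GL} of the trivial module of affine $\mathfrak{sl}_2$. That explanation needs the factor $1/(q)_\infty$. We do not know natural modules that account for Theorem \ref{th1} or Theorem \ref{th2}. Such modules, or an analogue of \eqref{id0} and \eqref{idm} for finite $d$, might settle the finitely many remaining cases of Conjecture \ref{cZ} without computation.

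\begin{thebibliography}{99}

\bibitem{AM} G. E. Andrews and M. Merca, The truncated pentagonal number theorem, \emph{J. Combin. Theory Ser. A} 119 (2012), 1639--1643.

\bibitem{AW} R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, \emph{Mem. Amer. Math. Soc.} 54 (1985), no. 319.

\bibitem{DS} X. Ding and L. H. Sun, A combinatorial proof for the positivity of the normalized Jacobi triple product tails, arXiv:2606.27507.

\bibitem{DSZ} X. Ding, L. H. Sun and N. H. Zhou, A universal extension of the normalized Jacobi triple product tails, arXiv:2612.49704.

\bibitem{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976), 37--76.

\bibitem{Ga} F. G. Garvan, New combinatorial interpretations of Ramanujan's partition congruences mod 5, 7 and 11, \emph{Trans. Amer. Math. Soc.} 305 (1988), 47--77.

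\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, second edition, Cambridge University Press, 2004.

\bibitem{GZ} V. J. W. Guo and J. Zeng, Two truncated identities of Gauss, \emph{J. Combin. Theory Ser. A} 120 (2013), 700--707.

\bibitem{HL} P. Hammond and R. Lewis, Congruences in ordered pairs of partitions, \emph{Int. J. Math. Math. Sci.} (2004), 2509--2512.

\bibitem{LZ} R. Lawrence and D. Zagier, Modular forms and quantum invariants of 3-manifolds, \emph{Asian J. Math.} 3 (1999), 93--107.

\bibitem{Mao} R. Mao, Proofs of two conjectures on truncated series, \emph{J. Combin. Theory Ser. A} 130 (2015), 15--25.

\bibitem{Me} M. Merca, Truncated theta series and Rogers--Ramanujan functions, \emph{Exp. Math.} 30 (2021), 364--371.

\bibitem{SZ} M. J. Schlosser and N. H. Zhou, Expansions of averaged truncations of basic hypergeometric series, \emph{Proc. Amer. Math. Soc.} 152 (2024), 4659--4673.

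\bibitem{Yee} A. J. Yee, A truncated Jacobi triple product theorem, \emph{J. Combin. Theory Ser. A} 130 (2015), 1--14.

\bibitem{Z1} N. H. Zhou, Positivity and tails of pentagonal number series, \emph{J. Combin. Theory Ser. A} 208 (2024), 105933.

\bibitem{Z2} N. H. Zhou, Positivity and tails of Jacobi theta series, arXiv:2607.10968.

\end{thebibliography}

\end{document}
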